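# A one-page proof of the De Silva–Savin symmetry theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva and Savin proved that bounded monotone solutions of $F(D^2u)=f(u)$ in $\mathbb R^2$ are one-dimensional, provided that $f$ is bistable and one profile solves the equation in every direction. We prove this with one Jacobian identity and one application of Green's formula. The proof does not use the shape of $f$. It therefore also covers every rotation-invariant uniformly elliptic operator with an arbitrary Lipschitz nonlinearity.

## 1. Introduction

Throughout, $F$ is a real function on symmetric $2\times2$ matrices with $F(0)=0$. It is uniformly elliptic: for some $0<\lambda\le\Lambda$,

$$
\lambda\|N\|\le F(X+N)-F(X)\le\Lambda\|N\|\qquad\text{for all }X\text{ and all }N\ge0. \tag{1}
$$

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm of a vector or matrix. We do not assume that $F$ is differentiable, convex or homogeneous. A *solution* of

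$$
F(D^2u)=f(u)\qquad\text{in }\mathbb R^2 \tag{2}
$$

means a continuous viscosity solution.

**Theorem 1.** *Let $f$ be Lipschitz on $[-1,1]$. Suppose there is a function $g:\mathbb R\to[-1,1]$ with $g(\pm\infty)=\pm1$ such that $g(x\cdot\xi)$ solves (2) for every unit vector $\xi$. If $u$ solves (2), $|u|\le1$ and $u_{x_2}>0$, then the level sets of $u$ are parallel straight lines.*

This contains the main theorem of De Silva and Savin [5, Theorem 1.1]. They assume in addition that $g$ is increasing, that $f\in C^1$ has nondegenerate zeros at $\pm1$, and that $f$ has only one zero in $(-1,1)$. They remark that the last condition is not essential.

### Previous results

For $F(D^2u)=\Delta u$ and $f(u)=u^3-u$, Theorem 1 is De Giorgi's conjecture in the plane. It was proved by Ghoussoub and Gui [8], building on Berestycki, Caffarelli and Nirenberg [1]. Farina [7] gave a proof based on the angle of $\nabla u$. Gui, Xie and Xu [11] showed that it is enough for $\nabla u$ to omit one direction. These arguments rest on an equation in divergence form.

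For fully nonlinear equations, Dolbeault and Monneau [6] treated isotropic planar equations, assuming that the level lines have bounded curvature. Savin [15] treated monotone solutions with limits $\pm1$ in any dimension, when the zero level set is Lipschitz, flat, or bounded on one side by a hyperplane.

To my knowledge, the original proof in [5] is the only previous proof of the full planar theorem. It builds radial and curved barriers and proves a Harnack inequality and a non-oscillation lemma for level sets. From these it deduces that $\{u<0\}$ is approximately convex, traps $\{u=0\}$ in a strip, and shrinks the strip. A separate argument identifies the limits of $u$ as $x_2\to\pm\infty$.

### What is new

At each point we subtract from $D^2u$ the Hessian of the one-dimensional solution with the same value and the same gradient direction. Call the difference $M$. Ellipticity gives $|M|^2\le-K\det M$. The key observation is that **$\det M$ is exactly a Jacobian**:

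$$
\det M=\det(\nabla P,\nabla\theta).
$$

Here $\theta$ is the angle of $\nabla u$, and $P$ is the first integral of the one-dimensional equation, evaluated on $u$. We can therefore integrate by parts, although (2) has no variational structure. Monotonicity makes $\theta$ bounded, and this forces $M=0$.

This replaces all the steps of [5] listed above. The complete proof is Section 2. Section 3, which is not needed for Theorem 1, uses the same argument to prove a stronger theorem.

The ingredients have classical sources. For the Laplacian, $P$ is Modica's function [12], and the linear relation $|\nabla u|^2\nabla\theta=-\nabla^\perp P$ holds; see [11]. That relation fails for general $F$, but the Jacobian identity survives. Steps 2 and 4 below follow the method of Morrey [13] and Nirenberg [14] for planar quasiconformal maps; see [9, Chapter 12].

### The only quoted result

We use standard interior regularity. Let $v$ be a bounded viscosity solution of $F(D^2v)=h(x)$ in $B_1\subset\mathbb R^2$, with $h$ bounded and continuous.

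* **(R1)** We have $v\in C^1(B_{1/2})$ and $\sup_{B_{1/2}}|\nabla v|\le C(\lambda,\Lambda)\,(\sup|v|+\sup|h|)$. See [2] or [3, Corollary 5.7 and Theorem 8.3].
* **(R2)** If $h$ is Lipschitz, then $v\in C^2(B_{1/2})$. This is Nirenberg's planar estimate ([14]; see also [4, Theorem 4.9]) combined with Caffarelli's Schauder theory [2]. It is stated for viscosity solutions, assuming only uniform ellipticity, in [10, Theorem A.1].

Apply (R1) with $h=f(u)$ on every unit disc. It shows that $\nabla u$ is bounded, so $f(u)$ is Lipschitz and (R2) applies. Hence every bounded solution of (2) satisfies

$$
u\in C^2(\mathbb R^2),\qquad L:=\sup_{\mathbb R^2}|\nabla u|<\infty. \tag{3}
$$

In particular $g\in C^2(\mathbb R)$. These local results are used for nothing else. From here on, the proof uses only calculus.

## 2. Proof of Theorem 1

**Step 1. The hypothesis on $g$.** By (1), the map $t\mapsto F(t\,e_1\otimes e_1)$ is an increasing homeomorphism of $\mathbb R$. So the equation $F(\varphi(s)\,e_1\otimes e_1)=f(s)$ defines a continuous function $\varphi$ on $[-1,1]$.

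Each $s\in(-1,1)$ equals $g(t)$ for some $t$, and then $F(g''(t)\,\xi\otimes\xi)=f(s)$ for every unit vector $\xi$. Taking $\xi=e_1$ gives $g''(t)=\varphi(s)$. Therefore

$$
F\big(\varphi(s)\,\xi\otimes\xi\big)=f(s)\qquad\text{for every unit vector }\xi. \tag{4}
$$

By continuity this also holds at $s=\pm1$. Let $\Phi$ be a primitive of $\varphi$.

**Step 2. Ellipticity.** Since $u_{x_2}>0$, there are $C^1$ functions $\rho>0$ and $\theta\in(0,\pi)$ with $\nabla u=\rho\,(\cos\theta,\sin\theta)$. Put

$$
\nu=(\cos\theta,\sin\theta),\qquad \tau=(-\sin\theta,\cos\theta),\qquad M=D^2u-\varphi(u)\,\nu\otimes\nu .
$$

Fix a point and let $Y=\varphi(u)\,\nu\otimes\nu$. By (2) and (4), $F(Y+M)=F(Y)$. Split $M=M^+-M^-$ into its positive and negative parts. By (1), the number

$$
F(Y+M^+)-F(Y)=F(Y+M^+)-F(Y+M)
$$

lies in both $[\lambda\|M^+\|,\Lambda\|M^+\|]$ and $[\lambda\|M^-\|,\Lambda\|M^-\|]$. So either $M=0$, or $M$ has eigenvalues $a>0>-b$ with $a/b\le\Lambda/\lambda$ and $b/a\le\Lambda/\lambda$. In the second case $a^2+b^2\le Kab$, where $K=2\Lambda/\lambda$. In both cases

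$$
|M|^2\le-K\det M. \tag{5}
$$

**Step 3. The Jacobian identity.** Define the $C^1$ function

$$
P=\tfrac12|\nabla u|^2-\Phi(u).
$$

Then $\nabla P=D^2u\,\nabla u-\varphi(u)\nabla u=\rho M\nu$. Differentiating $\nabla u=\rho\nu$ gives

$$
\partial_j\nabla u=(\partial_j\rho)\,\nu+\rho\,(\partial_j\theta)\,\tau .
$$

Taking the scalar product with $\tau$ gives $\rho\nabla\theta=D^2u\,\tau=M\tau$. Thus

$$
\nabla P=\rho\,M\nu,\qquad \nabla\theta=\rho^{-1}M\tau. \tag{6}
$$

Since $\det(\nu,\tau)=1$, we conclude that

$$
\det(\nabla P,\nabla\theta)=\det(M\nu,M\tau)=\det M. \tag{7}
$$

**Step 4. Integration.** Green's formula on the disc $B_r$ reads

$$
\int_{B_r}\det(\nabla\theta,\nabla P)\,dx=\oint_{\partial B_r}\theta\,dP. \tag{8}
$$

It holds for any two $C^1$ functions, by mollification, because neither side contains second derivatives.

Let $E(r)=\int_{B_r}|M|^2\,dx$, so that $E'(r)=\int_{\partial B_r}|M|^2\,ds$. We have $|\theta|\le\pi$, and $|\nabla P|\le L|M|$ by (3) and (6). So (5), (7), (8) and the Cauchy–Schwarz inequality give

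$$
E(r)\le K\oint_{\partial B_r}\theta\,dP\le \pi KL\int_{\partial B_r}|M|\,ds\le\pi KL\sqrt{2\pi r\,E'(r)} .
$$

That is, $E(r)^2\le C\,rE'(r)$ with $C=2\pi^3K^2L^2$. If $E(r_0)>0$ for some $r_0>0$, then for every $R>r_0$,

$$
\frac1C\log\frac R{r_0}\le\int_{r_0}^R\frac{E'(r)}{E(r)^2}\,dr\le\frac1{E(r_0)} .
$$

This is false for large $R$. Hence $M\equiv0$.

By (6), $\theta$ is constant. So $\nabla u=\rho\nu$ with $\nu$ constant and $\rho>0$, which means that $u(x)=U(x\cdot\nu)$ with $U'>0$. The level sets of $u$ are the lines perpendicular to $\nu$. ∎

## 3. A stronger theorem

The proof used $g$ only to obtain (4), and it used monotonicity only to define a bounded angle $\theta$. With a cutoff near critical points, it gives the following result. For the Laplacian, see [11].

**Theorem 2.** *Let $f$ be Lipschitz on a compact interval $I$. Suppose that for each $s\in I$ there is a number $\varphi(s)$ satisfying (4). Let $u:\mathbb R^2\to I$ solve (2), and suppose that some unit vector is not a value of $\nabla u/|\nabla u|$ on $\{\nabla u\ne0\}$. Then $u(x)=U(x\cdot e)$ for some unit vector $e$ and some function $U$.*

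**Proof.** As before, (3) holds, $\varphi$ is continuous, and $P\in C^1(\mathbb R^2)$. Let $\rho=|\nabla u|$ and $\Omega=\{\rho>0\}$. We may assume that $\Omega$ is nonempty.

Since one direction is omitted, the angle of $\nabla u$ has a branch $\theta\in C^1(\Omega)$ with $|\theta|\le2\pi$. Steps 2 and 3 apply in $\Omega$. Set $M=0$ outside $\Omega$. Then $M$ is bounded on bounded sets, and $|\nabla P|\le L|M|$ on all of $\mathbb R^2$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The function $\theta_\varepsilon=\chi(\rho/\varepsilon)\,\theta$, extended by zero, belongs to $C^1(\mathbb R^2)$. By (6) and (7), in $\Omega$ we have

$$
\det(\nabla\theta_\varepsilon,\nabla P)=-\chi(\rho/\varepsilon)\det M+\theta\,\chi'(\rho/\varepsilon)\,\frac\rho\varepsilon\,\det(\nabla\rho,M\nu).
$$

The last term vanishes unless $\varepsilon\le\rho\le2\varepsilon$, and $|\nabla\rho|\le|D^2u|$. So this term is bounded on $B_r$ uniformly in $\varepsilon$, and it tends to zero pointwise as $\varepsilon\to0$. By (5), dominated convergence, and (8) applied to $\theta_\varepsilon$,

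$$
E(r)\le K\lim_{\varepsilon\to0}\oint_{\partial B_r}\theta_\varepsilon\,dP\le2\pi KL\int_{\partial B_r}|M|\,ds .
$$

The function $E$ is locally Lipschitz, with $E'(r)=\int_{\partial B_r}|M|^2\,ds$ for almost every $r$. The argument of Step 4 gives $E\equiv0$. Hence, in $\Omega$, the vector $\tau$ is locally constant and $D^2u\,\tau=0$.

Fix $x\in\Omega$ and move from $x$ along the line $\ell_x=x+\mathbb R\,\tau(x)$. While we remain in $\Omega$, the gradient keeps the nonzero value $\nabla u(x)$. By continuity we never leave $\Omega$, so $\nabla u=\nabla u(x)$ on all of $\ell_x$.

If two lines $\ell_x$ and $\ell_y$ had different directions, the gradient at their intersection would be nonzero and perpendicular to both, which is impossible. So all these lines are parallel to one unit vector $\tau_0$. Then $\tau_0\cdot\nabla u=0$ in $\Omega$, and trivially also outside $\Omega$. ∎

In particular, Theorem 1 remains true if $u_{x_2}>0$ is read merely as "$u$ is strictly increasing in $x_2$". For rotation-invariant operators no compatibility hypothesis is needed.

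**Corollary 3.** *Suppose that $F(Q^TXQ)=F(X)$ for all rotations $Q$, as is the case for Pucci's extremal operators. Let $f$ be any locally Lipschitz function on $\mathbb R$. Then every bounded solution of (2) with $u_{x_2}\ge0$ is one-dimensional.*

**Proof.** The homeomorphism $t\mapsto F(t\,\xi\otimes\xi)$ does not depend on the unit vector $\xi$, so (4) holds. The gradient of $u$ omits the direction $-e_2$. Apply Theorem 2. ∎
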